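\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\bfxi}{{\boldsymbol{\xi}}}
\newcommand{\bfn}{{\boldsymbol{n}}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teor]{Remark}

\begin{document}

\title[The discrepancy of Galois orbits]{The optimal discrepancy exponent for Galois orbits of small points in the $N$-dimensional torus}
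\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the energy inequality of Favre and Rivera-Letelier to algebraic tori of any dimension. As a consequence, the discrepancy of the Galois orbit of a sufficiently generic point of height $h$, taken over all convex sets, is $O(\sqrt{h\log(1/h)})$, and the orbit is equidistributed at all scales larger than $h^{1/(N+1)}$. The exponents $1/2$ and $1/(N+1)$ are optimal for every $N$.
\end{abstract}
\maketitle

\section{Introduction}

Bilu \cite{bilu} proved that the conjugates of a point of small height in an algebraic torus spread out uniformly around the unit polycircle, unless a multiplicative relation prevents it. Here we determine, up to logarithms, the largest possible error in the number of conjugates that fall in a convex region, and the smallest scale at which uniformity persists.

We first fix the notation. Let $N\geq1$ and $\T=(\R/\Z)^N$, with its Euclidean distance and its Haar probability measure $\vol=d\theta$. On $(\C^\times)^N$ we use the coordinates
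\[
z_j=e^{2\pi(u_j+i\theta_j)},\qquad (u,\theta)\in\R^N\times\T,
\]
and we call $\theta$ the \emph{argument} of $z$. For $\bfxi=(\xi_1,\dots,\xi_N)\in(\bQ^\times)^N$ put $\h(\bfxi)=\sum_j\h(\xi_j)$, where $\h$ is the absolute logarithmic Weil height. Let $S\subset(\C^\times)^N$ be the Galois orbit of $\bfxi$ over $\Q$, let $\mu_S$ be the uniform probability measure on $S$, and let $\nu_S$ be the image of $\mu_S$ in $\T$. For $\bfn\in\Z^N$ write $\chi^\bfn(z)=z_1^{n_1}\cdots z_N^{n_N}$.

\begin{teor}[\cite{bilu}]\label{bilu}
Let $(\bfxi_k)_{k\geq1}$ be a sequence in $(\bQ^\times)^N$ with $\h(\bfxi_k)\to0$, having only finitely many terms in each proper algebraic subgroup. Then the measures attached to its Galois orbits converge weakly to the Haar probability measure of the unit polycircle.
\end{teor}

For $N=1$, rates of convergence are due to Petsche \cite{petsche} and to Favre and Rivera-Letelier \cite{FRL}. The main term in \cite{FRL} is essentially the square root of the height times the Dirichlet norm of the test function. For general $N$, D'Andrea, Narv\'aez-Clauss and Sombra \cite{DNS} bounded the error by $c(F)(\h(\bfxi)+\log(2\D(\bfxi))/\D(\bfxi))^{1/2}$, where
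\[
\D(\bfxi)=\min_{\bfn\neq0}\|\bfn\|_1\deg(\chi^\bfn(\bfxi))
\]
is the \emph{generalized degree}. Their proof bounds each Fourier coefficient of $\nu_S$ separately and adds the results, so $c(F)$ involves an $\ell^1$-norm of Fourier coefficients. Carneiro and Das \cite{CD} refined this method for less regular functions, and Yap \cite{yap} obtained rates for polarized dynamical systems.

Adding Fourier coefficients in absolute value is costly for indicator functions. For boxes, the known bounds have the exponent $1/3$ in the height, up to logarithms; see Mignotte \cite{mignotte} for $N=1$, and Baker and Masser \cite{BM} and \cite{CD} in general. The standard passage from boxes to convex sets divides this exponent by $N$. We obtain the exponent $1/2$ for all convex sets.

To measure how generic $\bfxi$ is, we use its \emph{obstruction degree} $\omega(\bfxi)$, the least total degree of a nonzero polynomial in $\Q[z_1,\dots,z_N]$ vanishing at $\bfxi$. For $N=1$ this is the degree of $\bfxi$. Set
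\[
\HH(\bfxi)=\h(\bfxi)+\frac{\log(2\omega(\bfxi))}{\omega(\bfxi)}.
\]
For a Lipschitz function $f:\T\to\R$, let $\lip(f)$ be its Lipschitz constant and let
\[
\|f\|_{1/2}=\Big(\sum_{\bfn\in\Z^N}|\bfn|\,|\widehat f(\bfn)|^2\Big)^{1/2}.
\]
Here $|\cdot|$ is the Euclidean norm. The constants implied by $\ll$ depend only on $N$, unless a subscript says otherwise. Our main result is the following.

\begin{teor}\label{main}
For every $\bfxi\in(\bQ^\times)^N$ and every Lipschitz function $f:\T\to\R$,
\[
\left|\int_\T f\,d\nu_S-\int_\T f\,d\theta\right|\ll\|f\|_{1/2}\,\HH(\bfxi)^{1/2}+\lip(f)\,\HH(\bfxi).
\]
\end{teor}

For $N=1$, the seminorm $\|f\|_{1/2}$ is a constant multiple of the Dirichlet norm of the harmonic extension of $f$, so this is an inequality of the type proved in \cite{FRL}. The point of the statement is that the square root of the height multiplies only an $\ell^2$-norm, and that the Lipschitz constant multiplies the height itself. This is what makes sharp cut-offs affordable.

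\begin{teor}\label{convex}
Let $B\subset\T$ be the image of a convex subset of $\R^N$ of diameter at most $R\leq\sqrt N$. For every $\bfxi\in(\bQ^\times)^N$ with $\HH(\bfxi)\leq R^{N+1}$,
\[
|\nu_S(B)-\vol(B)|\ll\left(R^{N-1}\HH(\bfxi)\log\frac{2R^{N+1}}{\HH(\bfxi)}\right)^{1/2}.
\]
\end{teor}

In particular, a ball of radius $R$ receives asymptotically its share of the conjugates as soon as $R/\HH(\bfxi)^{1/(N+1)}\to\infty$, and every point of $\T$ is within distance $O(\HH(\bfxi)^{1/(N+1)})$ of the argument of a conjugate. Convexity is used only to bound the volume of a neighborhood of the boundary; Proposition \ref{sets} treats arbitrary measurable sets.

The obstruction degree can be removed from these statements at a small cost. Let
\[
\delta(\bfxi)=\inf\{\|\bfn\|_1:\ \bfn\neq0,\ \chi^\bfn(\bfxi)=1\}
\]
be the length of the shortest multiplicative relation, which is infinite if there is none. Then $\omega(\bfxi)\leq\D(\bfxi)\leq\delta(\bfxi)$. Let $\Delta(\bfxi)$ be the supremum of $|\nu_S(B)-\vol(B)|$ over the images $B$ of all convex subsets of $[0,1]^N$.

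\begin{cor}\label{cor}
There is $\kappa>0$, depending only on $N$, such that for every $\varepsilon\in(0,1/2)$ and every $\bfxi\in(\bQ^\times)^N$,
\[
\Delta(\bfxi)\ll_\varepsilon\h(\bfxi)^{1/2}\log\Big(2+\frac1{\h(\bfxi)}\Big)^{\kappa}+\delta(\bfxi)^{-1/2+\varepsilon},
\]
where the first term is read as $0$ if $\h(\bfxi)=0$. In particular, $\Delta(\bfxi)\ll_\varepsilon(\h(\bfxi)+1/\D(\bfxi))^{1/2-\varepsilon}$.
\end{cor}

For points with multiplicatively independent coordinates, this bound depends on the height alone. The next result shows that Theorem \ref{convex} is sharp up to the logarithm, in every dimension and at every scale.

\begin{teor}\label{sharp}
Let $0<r\leq R\leq1/10$. There are points $\bfxi\in(\bQ^\times)^N$, with $\omega(\bfxi)$ arbitrarily large and $\HH(\bfxi)\ll r^2R^{N-1}$, such that no conjugate of $\bfxi$ has its argument in the box $B=[-r,r]\times[-R,R]^{N-1}$.
\end{teor}

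For these points $|\nu_S(B)-\vol(B)|=2^NrR^{N-1}\gg(R^{N-1}\HH(\bfxi))^{1/2}$. Fixing $R$ shows that the exponent $1/2$ of the height is optimal, and taking $r=R$ shows the same for the exponent $1/(N+1)$. We do not determine the correct power of the logarithm. Nor does our method reach unbounded test functions, such as those in the conjecture of Dimitrov and Habegger \cite{DH}, which remains open.

The proof of Theorem \ref{main} follows the variational principle of Szpiro, Ullmo and Zhang \cite{SUZ} and Yuan \cite{yuan}, in the form given to it by Berman and Boucksom \cite{BB}. We perturb the canonical metric, pass to its plurisubharmonic envelope, and apply the product formula to a small integer polynomial. The difficulty is to estimate the cost of the perturbation, since the canonical metric is singular and the envelope depends on it nonlinearly. Translation invariance makes the envelope Lipschitz. The currents appearing in the cost then satisfy a Carleson condition along the polycircle, and this bounds the cost by $\|f\|_{1/2}^2$ uniformly in the perturbation.

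Section \ref{prelim} collects the tools from Fourier analysis and pluripotential theory, and compares $\omega(\bfxi)$ with $\delta(\bfxi)$. Section \ref{proof} proves Theorems \ref{main} and \ref{convex} and Corollary \ref{cor}. Appendix \ref{appext} constructs the extension of a test function used there, and Appendix \ref{appsharp} proves Theorem \ref{sharp}.

\section{Preliminaries}\label{prelim}

\subsection{Fourier analysis}
Let $f:\T\to\R$ be Lipschitz. Plancherel's formula gives
\begin{equation}\label{gagliardo}
\int_{\R^N}\frac{\|f(\cdot+t)-f\|_{L^2}^2}{|t|^{N+1}}\,dt=c_N\|f\|_{1/2}^2
\end{equation}
for a constant $c_N>0$. It also shows that $\|f\|_{1/2}\ll\lip(f)$, and that $\|f\|_{L^2}\leq\|f\|_{1/2}$ when $f$ has mean zero.

\begin{lemma}\label{cutoff}
Let $r,W>0$ and $V\geq0$. Suppose that $0\leq f\leq1$, that $\lip(f)\leq1/r$, that $\int f\,d\theta\leq V+W$, and that $\nabla f$ vanishes outside a set of measure at most $W$. Then
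\[
\|f\|_{1/2}^2\ll\frac Wr\log\Big(2+\frac VW\Big).
\]
\end{lemma}

\begin{proof}
We have $\|\nabla f\|_{L^2}^2\leq W/r^2$ and $\|\nabla f\|_{L^1}\leq W/r$. Since $|f(\cdot+t)-f|\leq1$,
\[
\|f(\cdot+t)-f\|_{L^2}^2\leq\min\Big\{\frac{|t|^2W}{r^2},\ \frac{|t|W}r,\ 2(V+W)\Big\}.
\]
Put $r'=r(1+V/W)$ and use these three bounds in \eqref{gagliardo} for $|t|\leq r$, for $r<|t|\leq r'$ and for $|t|>r'$. The three ranges contribute $O(W/r)$, $O((W/r)\log(r'/r))$ and $O(W/r)$.
\end{proof}

\subsection{Plurisubharmonic functions}
We refer to \cite{GZ} for the Bedford--Taylor calculus of bounded plurisubharmonic (psh) functions. We identify $(\C^\times)^N$ with $\C^N/i\Z^N$ by means of $w=u+i\theta$. Distances, gradients and Lipschitz constants refer to this coordinate, and $\beta$ denotes the Euclidean K\"ahler form. We normalize $dd^c=(i/\pi)\partial\overline\partial$ and set
\[
g(z)=\sum_{j=1}^N\log\max\{1,|z_j|\}.
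\]
The function $g$ is psh and $2\pi\sqrt N$-Lipschitz, and $(dd^cg)^N$ is $N!$ times the Haar probability measure of the polycircle $\{u=0\}$.

A \emph{weight} will mean a psh function $\Psi$ on $(\C^\times)^N$ such that $\Psi-g$ extends continuously to $X=\mathbb P^1(\C)^N$. Weights correspond to continuous semipositive metrics on $\mathcal O(1,\dots,1)$. Products of their curvature currents put no mass on $X\setminus(\C^\times)^N$, and we integrate by parts on $X$. The \emph{energy} of a weight is
\[
E(\Psi)=\frac1{(N+1)!}\sum_{j=0}^N\int(\Psi-g)\,(dd^c\Psi)^j\wedge(dd^cg)^{N-j}.
\]

We use two known theorems. The first combines the arithmetic Hilbert--Samuel formula with Minkowski's theorem; see \cite{zhang}, and also \cite{yuan,BB}. Indeed, $(N+1)!\,E(\Psi)$ is the arithmetic self-intersection of $\mathcal O(1,\dots,1)$ on $(\mathbb P^1_\Z)^N$ with the metric defined by $\Psi$.

\begin{teor}\label{HS}
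Let $\Psi$ be a weight invariant under complex conjugation, and let $\eta>0$. There are an integer $k\geq1$ and a nonzero $P\in\Z[z_1,\dots,z_N]$, of degree at most $k$ in each variable, such that $\log|P|\leq k(\Psi-E(\Psi)+\eta)$ on $(\C^\times)^N$.
\end{teor}

The second is the continuity and orthogonality of envelopes; see \cite[\S1]{BB} and \cite{GZ}.

\begin{teor}\label{envelope}
Let $\psi$ be a smooth real function on $(\C^\times)^N$ with compact support, and let $\Psi$ be the supremum of all psh functions on $(\C^\times)^N$ that are at most $g+\psi$. Then $\Psi$ is a weight, and $(dd^c\Psi)^N$ is carried by the set $\{\Psi=g+\psi\}$.
\end{teor}

We say that a positive measure on $(\C^\times)^N$ is \emph{$M$-Carleson} if it gives mass at most $M\rho^{N+1}$ to every ball of radius $\rho$, for every $\rho>0$.

\begin{lemma}\label{CLN}
If $v_1,\dots,v_{N-1}$ are psh and $\Lambda$-Lipschitz on $(\C^\times)^N$, then $dd^cv_1\wedge\dots\wedge dd^cv_{N-1}\wedge\beta$ is $M$-Carleson with $M\ll\Lambda^{N-1}$.
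\end{lemma}

\begin{proof}
Lift the functions to $\C^N$, and fix $w_0$ and $\rho$. The psh functions $v_j'(w)=(v_j(w_0+\rho w)-v_j(w_0))/\rho$ are bounded by $2\Lambda$ on the ball $|w|<2$. By the Chern--Levine--Nirenberg inequality, $dd^cv_1'\wedge\dots\wedge dd^cv'_{N-1}\wedge\beta$ has mass $O(\Lambda^{N-1})$ on the unit ball. Undoing the scaling multiplies this mass by $\rho^{N-1}\rho^2$.
\end{proof}

\subsection{The obstruction degree}
Write $\omega=\omega(\bfxi)$. Since $S$ is defined over $\Q$, no nonzero complex polynomial of degree less than $\omega$ vanishes on $S$. The theorem of Waldschmidt \cite{wald} and Skoda \cite{skoda} therefore gives the following.

\begin{teor}\label{skoda}
A nonzero polynomial in $N$ variables that vanishes to order at least $e$ at every point of $S$ has total degree at least $e\,\omega/N$.
\end{teor}

This is all that Theorems \ref{main} and \ref{convex} require. For Corollary \ref{cor} we also use a theorem of Amoroso and David \cite{AD}, made explicit in \cite{AV}. A \emph{torsion coset} is a translate of a subtorus, possibly trivial, by a torsion point.

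\begin{teor}\label{AD}
There is $\kappa_0>0$, depending only on $N$, with the following property. Let $Y$ be a hypersurface of the torus defined by a polynomial of degree $d$ with rational coefficients. Every algebraic point of $Y$ that lies on no torsion coset contained in $Y$ has height $\gg d^{-1}(\log3d)^{-\kappa_0}$.
\end{teor}

The remaining points are handled by a trace argument, in the spirit of Mann's theorem on vanishing sums of roots of unity \cite{mann}.

\begin{lemma}\label{mann}
Suppose that a nonzero $G\in\Q[z_1,\dots,z_N]$ of degree $d$ vanishes on a torsion coset containing $\bfxi$. Then $\delta(\bfxi)\ll_\varepsilon d^{1+\varepsilon}$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Z^N$ be the lattice of characters that are constant on the coset. For $\bfn\in\Gamma$, the number $\chi^\bfn(\bfxi)$ is a root of unity, whose order we denote by $q_\bfn$. Group the monomials of $G$ by their classes modulo $\Gamma$. By linear independence of characters, each group sums to zero at $\bfxi$. Dividing one group by a term whose coefficient has maximal absolute value, we obtain
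\[
1+\sum_{\bfn\in A}c_\bfn\chi^\bfn(\bfxi)=0,\qquad c_\bfn\in\Q,\quad|c_\bfn|\leq1.
\]
Here $A\subset\Gamma\setminus\{0\}$ has at most $m=(d+1)^N$ elements, all with $\|\bfn\|_1\leq2d$.

The average of the conjugates of a root of unity of order $q$ has absolute value at most $1/\phi(q)$, where $\phi$ is Euler's function. Hence $\sum_{\bfn\in A}1/\phi(q_\bfn)\geq1$. If $A'=\{\bfn\in A:\phi(q_\bfn)\leq2m\}$, it follows that
\begin{equation}\label{half}
\sum_{\bfn\in A'}\frac1{\phi(q_\bfn)}\geq\frac12.
\end{equation}

For $\bfn\in A'$ we have $q_\bfn\leq2\phi(q_\bfn)^2\leq8m^2$. Choose a maximal linearly independent subset $\bfn_1,\dots,\bfn_s$ of $A'$. By Cramer's rule, there is a positive integer $a\leq(2d)^N$ with $aA'\subset\sum_i\Z\bfn_i$. So every $q_\bfn$ with $\bfn\in A'$ divides $Q=a\,q_{\bfn_1}\cdots q_{\bfn_s}\leq(2d)^N(8m^2)^N$. Let $\tau(Q)$ be the number of divisors of $Q$. By \eqref{half}, there is $q\mid Q$ such that $A_q=\{\bfn\in A':q_\bfn=q\}$ has at least $\phi(q)/(2\tau(Q))$ elements.

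Take a multiple $\boldsymbol b$ of an element of $A_q$ with $4d<\|\boldsymbol b\|_1\leq6d$, and put $J=\lfloor q/\#A_q\rfloor$. The vectors $\bfn+j\boldsymbol b$, with $\bfn\in A_q$ and $0\leq j\leq J$, are distinct and there are more than $q$ of them. The corresponding characters take $\bfxi$ to $q$-th roots of unity, so two of them agree at $\bfxi$. Thus $\delta(\bfxi)\leq(6J+4)d$. Finally, $J\leq2\tau(Q)q/\phi(q)\ll_\varepsilon d^\varepsilon$.
\end{proof}

\begin{prop}\label{compare}
For every $\varepsilon\in(0,1)$ and every $\bfxi\in(\bQ^\times)^N$,
\[
\HH(\bfxi)\ll_\varepsilon\h(\bfxi)\log\Big(2+\frac1{\h(\bfxi)}\Big)^{\kappa_0+1}+\delta(\bfxi)^{-1+\varepsilon}.
\]
\end{prop}

\begin{proof}
Write $h=\h(\bfxi)$, and let $G\in\Q[z_1,\dots,z_N]$ have degree $\omega$ and vanish at $\bfxi$. If $G$ vanishes on a torsion coset through $\bfxi$, Lemma \ref{mann} gives $\log(2\omega)/\omega\ll_\varepsilon\delta(\bfxi)^{-1+\varepsilon}$.

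Otherwise, Theorem \ref{AD} gives $h>0$ and $\log(2\omega)/\omega\ll h(\log3\omega)^{\kappa_0+1}$. This suffices when $\omega<h^{-2}$. When $\omega\geq h^{-2}$, we have $\log(2\omega)/\omega\ll\omega^{-1/2}\leq h$.
\end{proof}

\section{Proof of the main result}\label{proof}

Throughout this section, a \emph{perturbation} is a smooth function $\psi:(\C^\times)^N\to\R$ with compact support such that
\[
|\nabla\psi|\leq1,\qquad\psi(u,-\theta)=\psi(u,\theta),\qquad\int_\T\psi(0,\theta)\,d\theta=0.
\]
We define its \emph{cost} by
\[
\mathcal Q(\psi)=\sup_\sigma\int|\nabla\psi|^2\,d\sigma,
\]
where $\sigma$ runs over all $1$-Carleson measures.

The first step bounds the energy of the envelope in terms of the cost. The use of the Cauchy--Schwarz inequality is standard in the variational theory of Monge--Amp\`ere equations \cite{BBGZ}, and the translation argument goes back to Walsh \cite{walsh}.

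\begin{prop}\label{energy}
Let $\psi$ be a perturbation, and let $\Psi$ be the envelope of $g+\psi$ given by Theorem \ref{envelope}. Then $-E(\Psi)\ll\mathcal Q(\psi)$.
\end{prop}

\begin{proof}
The function $g+\psi$ is $\Lambda$-Lipschitz, with $\Lambda=2\pi\sqrt N+1$. For $w_0\in\C^N$, the psh function $\Psi(\cdot+w_0)-\Lambda|w_0|$ is therefore at most $g+\psi$, and hence at most $\Psi$. This shows that $\Psi$ is $\Lambda$-Lipschitz. Consider the closed positive current
\[
\Theta=\sum_{j=0}^{N-1}(dd^c\Psi)^j\wedge(dd^cg)^{N-1-j}.
\]
By Lemma \ref{CLN}, the measure $\Theta\wedge\beta$ is $M$-Carleson with $M\ll1$. Consequently
\begin{equation}\label{Q}
Q:=\int d\psi\wedge d^c\psi\wedge\Theta\ll\int|\nabla\psi|^2\,\Theta\wedge\beta\ll\mathcal Q(\psi).
\end{equation}

Put $v=\Psi-g$, $T_j=(dd^c\Psi)^j\wedge(dd^cg)^{N-j}$ and $a_j=\int v\,T_j$. Integration by parts gives
\[
a_j-a_{j+1}=\int dv\wedge d^cv\wedge(dd^c\Psi)^j\wedge(dd^cg)^{N-1-j}\geq0.
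\]
It follows that
\begin{equation}\label{aN}
E(\Psi)\geq\frac{a_N}{N!}\qquad\text{and}\qquad I:=\int dv\wedge d^cv\wedge\Theta=a_0-a_N.
\end{equation}
Since $v\leq\psi$, we have $a_0\leq\int\psi\,T_0=0$. Setting $J=-a_N$, we get $0\leq I\leq J$.

By Theorem \ref{envelope}, $v=\psi$ almost everywhere for $T_N$. Moreover $T_N-T_0=dd^cv\wedge\Theta$. Hence
\[
J=\int\psi\,(T_0-T_N)=\int d\psi\wedge d^cv\wedge\Theta\leq(QI)^{1/2}\leq(QJ)^{1/2}.
\]
So $J\leq Q$, and the statement follows from \eqref{Q} and \eqref{aN}.
\end{proof}

The second step is the product formula. The auxiliary polynomial may vanish at $\bfxi$, but Theorem \ref{skoda} limits the order of vanishing.

\begin{prop}\label{product}
For every perturbation $\psi$ and every $\bfxi\in(\bQ^\times)^N$,
\[
\left|\int_\T\psi(0,\theta)\,d\nu_S(\theta)\right|\ll\HH(\bfxi)+\mathcal Q(\psi).
\]
\end{prop}

\begin{proof}
The envelope $\Psi$ of $g+\psi$ is invariant under complex conjugation, because $g+\psi$ is. Fix $\eta>0$. By Theorem \ref{HS} and Proposition \ref{energy}, there is a nonzero $P\in\Z[z_1,\dots,z_N]$, of degree at most $k$ in each variable, with
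\begin{equation}\label{small}
\log|P|\leq k\big(g+\psi+c\,\mathcal Q(\psi)+\eta\big)\quad\text{on }(\C^\times)^N,
\end{equation}
where $c$ depends only on $N$. The polynomial $P$ vanishes to the same order $e\geq0$ at all points of $S$, and its total degree is at most $Nk$. By Theorem \ref{skoda}, $e\leq N^2k/\omega$, where $\omega=\omega(\bfxi)$.

Choose a multi-index $a$ of length $e$ such that $G=z^a\partial^aP/a!$ does not vanish at $\bfxi$. Then $G$ has integer coefficients and degree at most $k$ in each variable. For $z\in(\C^\times)^N$, apply Cauchy's inequality on the polydisc $|z_j'-z_j|\leq|z_j|/(2\omega)$. Its points are within distance $\sqrt N/(2\pi\omega)$ of $z$ in the coordinate $w$, so $g+\psi$ exceeds its value at $z$ by at most $2N/\omega$ there. From \eqref{small} we deduce
\[
\frac1k\log|G(z)|\leq g(z)+\psi(z)+c\,\mathcal Q(\psi)+\eta+\frac{2N+N^2\log(2\omega)}\omega.
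\]
At a finite place $v$ of $\Q(\bfxi)$, the ultrametric inequality gives
\[
\frac1k\log|G(\bfxi)|_v\leq\sum_{j=1}^N\log\max\{1,|\xi_j|_v\}.
\]
We add these inequalities over all places, with the usual weights. The left-hand sides sum to zero, since $G(\bfxi)\neq0$. Letting $\eta\to0$, we find
\[
-\int\psi\,d\mu_S\leq\h(\bfxi)+c\,\mathcal Q(\psi)+\frac{2N+N^2\log(2\omega)}\omega.
\]
The same holds for the perturbation $-\psi$. Hence $|\int\psi\,d\mu_S|\ll\HH(\bfxi)+\mathcal Q(\psi)$.

It remains to pass from $\mu_S$ to $\nu_S$. We have $|\psi(u,\theta)-\psi(0,\theta)|\leq|u|$, and
\begin{equation}\label{radial}
2\pi\int|u|\,d\mu_S\leq\sum_{j=1}^N\int\big|\log|z_j|\big|\,d\mu_S\leq\sum_{j=1}^N\big(\h(\xi_j)+\h(\xi_j^{-1})\big)=2\h(\bfxi).
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The measures $\nu_S$ and $d\theta$ are invariant under $\theta\mapsto-\theta$. Replacing $f$ by its even part increases neither $\|f\|_{1/2}$ nor $\lip(f)$. We may thus assume that $f$ is even, of mean zero and not identically zero.

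Let $\psi_r$, for $0<r<1$, be the extensions of $f$ constructed in Lemma \ref{extension}. There is $c_1>0$, depending only on $N$, such that $\lambda\psi_r$ is a perturbation whenever $0<\lambda\leq c_1/\lip(f)$. Its cost is $O(\lambda^2\|f\|_{1/2}^2)$, uniformly in $r$. Apply Proposition \ref{product}, divide by $\lambda$ and let $r\to0$. This gives
\[
\left|\int_\T f\,d\nu_S\right|\ll\frac{\HH(\bfxi)}\lambda+\lambda\|f\|_{1/2}^2.
\]
The theorem follows on choosing $\lambda=\min\{\HH(\bfxi)^{1/2}/\|f\|_{1/2},\ c_1/\lip(f)\}$.
\end{proof}

We now turn to indicator functions.

\begin{prop}\label{sets}
Let $B\subset\T$ be measurable, and let $r,W>0$ be such that the set $\{\theta:\dist(\theta,\partial B)\leq r\}$ has measure at most $W$. For every $\bfxi\in(\bQ^\times)^N$,
\[
|\nu_S(B)-\vol(B)|\ll W+\frac{\HH(\bfxi)}r+\left(\HH(\bfxi)\,\frac Wr\log\Big(2+\frac{\vol(B)}W\Big)\right)^{1/2}.
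\]
\end{prop}

\begin{proof}
We may assume that $B$ is neither empty nor all of $\T$. Put
\[
f_+(\theta)=\max\Big\{0,1-\frac{\dist(\theta,B)}r\Big\},\qquad f_-(\theta)=\min\Big\{1,\frac{\dist(\theta,\T\setminus B)}r\Big\}.
\]
These functions are $(1/r)$-Lipschitz and satisfy $0\leq f_-\leq\mathbf 1_B\leq f_+\leq1$. At distance greater than $r$ from $\partial B$, both are locally constant and equal to $\mathbf 1_B$. Their integrals therefore differ from $\vol(B)$ by at most $W$, and Lemma \ref{cutoff} applies to them with $V=\vol(B)$. Now apply Theorem \ref{main} to $f_+$ and to $f_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Put $r=(\HH(\bfxi)/R^{N-1})^{1/2}$, so that $r\leq R$. The $r$-neighborhood of the boundary of a convex set of diameter at most $R$ has volume $O(rR^{N-1})$, and $\partial B$ lies in the image of that boundary. So we may take $W=c\,rR^{N-1}$ in Proposition \ref{sets}, with $c\geq1$ depending only on $N$. Then
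\[
W\ll(R^{N-1}\HH(\bfxi))^{1/2}=\frac{\HH(\bfxi)}r,\qquad\frac Wr\ll R^{N-1},\qquad\frac{\vol(B)}W\ll\frac Rr=\left(\frac{R^{N+1}}{\HH(\bfxi)}\right)^{1/2},
\]
and the stated bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\ell(x)=x\log(2+1/x)$. We have $\Delta(\bfxi)\ll\ell(\HH(\bfxi))^{1/2}$. Indeed, for $\HH(\bfxi)\leq1$ this is Theorem \ref{convex} with $R=\sqrt N$, and otherwise it follows from $\Delta(\bfxi)\leq1$. The function $\ell$ is increasing and subadditive, so Proposition \ref{compare} gives the first inequality, with $\kappa=\kappa_0/2+1$. The second follows from $\D(\bfxi)\leq\delta(\bfxi)$ and $\Delta(\bfxi)\leq1$.
\end{proof}

\begin{rem}
Let $F$ be a Lipschitz function on $(\C^\times)^N$, and suppose that $\HH(\bfxi)\leq1$. By Theorem \ref{main} and \eqref{radial},
\[
\left|\int F\,d\mu_S-\int_\T F(0,\theta)\,d\theta\right|\ll\lip(F)\,\HH(\bfxi)^{1/2}.
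\]
It was asked in \cite{DNS} whether the constant $c(F)$ there can be controlled by $\lip(F)$. This inequality gives such a bound with the obstruction degree in place of the generalized degree. Together with Proposition \ref{compare}, it also recovers Theorem \ref{bilu}.
\end{rem}

\appendix

\section{Extension of the test functions}\label{appext}

In this appendix we extend a function from the polycircle to $(\C^\times)^N$, smoothing it at a scale comparable to the distance from the polycircle. This is the usual construction in trace theorems for Sobolev spaces. What we need is an estimate valid for all Carleson measures at once.

\begin{lemma}\label{extension}
Let $f:\T\to\R$ be Lipschitz, even and of mean zero. There are smooth compactly supported functions $\psi_r$ on $(\C^\times)^N$, for $0<r<1$, with the following properties.
\begin{enumerate}
\item Each $\psi_r$ is even in $\theta$. The functions $\psi_r(0,\cdot)$ have mean zero and tend uniformly to $f$ as $r\to0$.
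\item $|\nabla\psi_r|\ll\lip(f)$.
\item $\int|\nabla\psi_r|^2\,d\sigma\ll\|f\|_{1/2}^2$ for every $1$-Carleson measure $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth even function $K\geq0$ on $\R^N$, supported in the unit ball and of integral $1$, and write $K_s(y)=s^{-N}K(y/s)$. Fix also a smooth function $\vartheta:\R^N\to[0,1]$ equal to $1$ for $|u|\leq1$ and to $0$ for $|u|\geq2$. Regarding $f$ as a periodic function on $\R^N$, set
\[
s(u)=(r^2+|u|^2)^{1/2},\qquad\Phi(u,\theta)=\int_{\R^N}f(y)K_{s(u)}(\theta-y)\,dy,\qquad\psi_r=\vartheta(u)\,\Phi.
\]
Property (1) is immediate.

The gradient of $K_{s(u)}(\theta-y)$ with respect to $(u,\theta)$ is supported in $|y-\theta|\leq s(u)$ and has integral zero in $y$. It is $O(s(u)^{-N-1})$, since $|\nabla s|\leq1$. Hence, for every real number $c$,
\begin{equation}\label{grad}
|\nabla\Phi(u,\theta)|\ll s(u)^{-N-1}\int_{|y-\theta|\leq s(u)}|f(y)-c|\,dy.
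\end{equation}
Taking $c=f(\theta)$ gives $|\nabla\Phi|\ll\lip(f)$. As $f$ has mean zero, also $|\Phi|\leq\|f\|_{L^\infty}\ll\lip(f)$. This proves (2).

For (3), consider first the term $\Phi\nabla\vartheta$. It is supported in $1\leq|u|\leq2$, a set of $\sigma$-measure $O(1)$. On that set $1\leq s(u)\leq3$, so $|\Phi|\ll\|f\|_{L^2}\leq\|f\|_{1/2}$.

It remains to integrate $|\nabla\Phi|^2$ over $|u|\leq2$. We split this region into the shells $U_\rho=\{\rho/2<s(u)\leq\rho\}$, where $\rho\leq4$ runs over the integral powers of $2$. Put
\[
D_\rho(x)=\int_{|t|\leq4\rho}|f(x+t)-f(x)|^2\,dt.
\]
Cover $\T$ by balls of radius $\rho$ with centers $\theta_i$, chosen so that the balls $B_i\subset\R^N$ of radius $2\rho$ with the same centers cover each point of $\T$ only $O(1)$ times. Let $(u,\theta)\in U_\rho$ with $|\theta-\theta_i|\leq\rho$, and let $c_i$ be the mean of $f$ on $B_i$. By \eqref{grad} and the Cauchy--Schwarz inequality,
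\[
|\nabla\Phi(u,\theta)|^2\ll\rho^{-N-2}\int_{B_i}|f-c_i|^2\,dx\ll\rho^{-2N-2}\int_{B_i}D_\rho\,dx.
\]
The set of such points $(u,\theta)$ lies in a ball of radius $2\rho$, so its $\sigma$-measure is $O(\rho^{N+1})$. Summing over $i$ gives
\[
\int_{U_\rho}|\nabla\Phi|^2\,d\sigma\ll\rho^{-N-1}\int_{|t|\leq4\rho}\|f(\cdot+t)-f\|_{L^2}^2\,dt.
\]
For fixed $t$, the sum of $\rho^{-N-1}$ over the powers of two $\rho\geq|t|/4$ is $O(|t|^{-N-1})$. Summing over $\rho$ and using \eqref{gagliardo} proves (3).
\end{proof}

\section{Galois orbits that avoid a box}\label{appsharp}

In this appendix we prove Theorem \ref{sharp}. We use the Fekete--Szeg\H o theorem over a number field, due to Cantor \cite{cantor}; see also \cite{rumely}.

\begin{teor}\label{FS}
Let $K$ be a number field. For each embedding $\iota:K\to\C$, let $E_\iota\subset\C$ be a compact set and $U_\iota$ an open neighborhood of it. Suppose that $E_{\overline\iota}$ is the complex conjugate of $E_\iota$, and that the product of the logarithmic capacities of the sets $E_\iota$ exceeds $1$. Then there are infinitely many algebraic integers $\alpha$ such that, for every $\iota$, every extension of $\iota$ to $K(\alpha)$ sends $\alpha$ into $U_\iota$.
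\end{teor}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose distinct large primes $p_2,\dots,p_N$, let $\zeta_j$ be a root of unity of order $p_j$, and put $K=\Q(\zeta_2,\dots,\zeta_N)$. Call an embedding $\iota$ of $K$ \emph{marked} if the argument of $\iota(\zeta_j)$ lies in $[-R,R]$ for all $j$. The set of marked embeddings is stable under complex conjugation. If the primes are large enough, its proportion among all embeddings is at most $(3R)^{N-1}$. For $N=1$ we have $K=\Q$, and the unique embedding is marked.

The arc $A=\{e^{2\pi it}:2r\leq t\leq1-2r\}$ has capacity $\cos(2\pi r)\geq e^{-40r^2}$. Put $s=41r^2(3R)^{N-1}$. Let $E_\iota=e^sA$ if $\iota$ is marked, and let $E_\iota$ be the circle $|z|=e^s$ otherwise. The sum of the logarithms of the capacities is at least
\[
[K:\Q]\big(s-40r^2(3R)^{N-1}\big)>0.
\]
Let $U_\iota$ be the annulus $1<|z|<e^{2s}$, from which we remove the points with argument in $[-r,r]$ when $\iota$ is marked.

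Theorem \ref{FS} provides infinitely many algebraic integers $\alpha$ with $\h(\alpha)\leq2s$. By Northcott's theorem, their degrees over $K$ are unbounded. The point $\bfxi=(\alpha,\zeta_2,\dots,\zeta_N)$ has height at most $2s$, and by construction none of its conjugates has its argument in $B$.

Finally, the products $\alpha^a\zeta_2^{b_2}\cdots\zeta_N^{b_N}$ with $0\leq a<[K(\alpha):K]$ and $0\leq b_j<p_j-1$ are linearly independent over $\Q$. Hence
\[
\omega(\bfxi)\geq\min\{[K(\alpha):K],\ p_2-1,\dots,p_N-1\},
\]
which can be made arbitrarily large. Once it is large enough, $\HH(\bfxi)\leq3s\ll r^2R^{N-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso and S. David, \emph{Distribution des points de petite hauteur dans les groupes multiplicatifs}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 325--348.

\bibitem{AV} F. Amoroso and E. Viada, \emph{Small points on rational subvarieties of tori}, Comment. Math. Helv. \textbf{87} (2012), 355--383.

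\bibitem{BM} R. Baker and D. Masser, \emph{Galois distribution on tori -- a refinement, examples, and applications}, Int. Math. Res. Not. (2023).

\bibitem{BB} R. Berman and S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010), 337--394.

\bibitem{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, \emph{A variational approach to complex Monge--Amp\`ere equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 179--245.

\bibitem{bilu} Y. Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem{cantor} D. G. Cantor, \emph{On an extension of the definition of transfinite diameter and some applications}, J. Reine Angew. Math. \textbf{316} (1980), 160--207.

\bibitem{CD} E. Carneiro and M. K. Das, \emph{Effective equidistribution of Galois orbits for mildly regular test functions}, preprint, 2024.

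\bibitem{DNS} C. D'Andrea, M. Narv\'aez-Clauss and M. Sombra, \emph{Quantitative equidistribution of Galois orbits of small points in the $N$-dimensional torus}, Algebra Number Theory \textbf{11} (2017), 1627--1655.

\bibitem{DH} V. Dimitrov and P. Habegger, \emph{Galois orbits of torsion points near atoral sets}, Algebra Number Theory \textbf{18} (2024).

\bibitem{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics, vol. 26, 2017.

\bibitem{mann} H. B. Mann, \emph{On linear relations between roots of unity}, Mathematika \textbf{12} (1965), 107--117.

\bibitem{mignotte} M. Mignotte, \emph{Sur un th\'eor\`eme de M. Langevin}, Acta Arith. \textbf{54} (1989), 81--86.

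\bibitem{petsche} C. Petsche, \emph{A quantitative version of Bilu's equidistribution theorem}, Int. J. Number Theory \textbf{1} (2005), 281--291.

\bibitem{rumely} R. Rumely, \emph{Capacity theory on algebraic curves}, Lecture Notes in Math., vol. 1378, Springer, 1989.

\bibitem{skoda} H. Skoda, \emph{Estimations $L^2$ pour l'op\'erateur $\overline\partial$ et applications arithm\'etiques}, S\'eminaire Pierre Lelong 1975/76, Lecture Notes in Math., vol. 578, Springer, 1977, 314--323.

\bibitem{SUZ} L. Szpiro, E. Ullmo and S. Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. \textbf{127} (1997), 337--347.

\bibitem{wald} M. Waldschmidt, \emph{Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables II}, S\'eminaire Pierre Lelong 1975/76, Lecture Notes in Math., vol. 578, Springer, 1977, 108--135.

\bibitem{walsh} J. B. Walsh, \emph{Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. \textbf{18} (1968), 143--148.

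\bibitem{yap} J. W. Yap, \emph{Quantitative equidistribution of small points for canonical heights}, preprint, 2024.

\bibitem{yuan} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\bibitem{zhang} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}

\end{document}
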